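\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true, allcolors=black]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\II}{\mathrm{I\!I}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{A short proof of the Duncan--Nguyen equation on hypersurface singular sets for the $\sigma_k$-Yamabe equation in the negative cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duncan and Nguyen proved that when a viscosity solution to the $\sigma_k$-Yamabe equation in the negative cone is singular along a smooth hypersurface, its trace and one-sided normal derivatives solve a PDE on that hypersurface. We give a short proof of their theorem, for all $k$ and under the same hypotheses. The barrier construction and error analysis at the centre of the original proof are replaced by translating the solution and looking at one minimum point. We also recover the minimality of the hypersurface for $k=2$, with a formula for its one-sided mean curvatures.
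\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Omega\subset\mathbb{R}^n$ be a domain, $n\geq 3$. A positive function $w\in C^2(\Omega)$ determines the metric $g=w^{-2}|dx|^2$, whose $(1,1)$-Schouten tensor is
\begin{align*}
A_w = w\nabla^2 w-\frac12|\nabla w|^2 I .
\end{align*}
For $1\leq k\leq n$, the $\sigma_k$-Yamabe equation in the negative cone is
\begin{align}\label{eq}
\sigma_k(\lambda(-A_w))=1,\quad \lambda(-A_w)\in\Gamma_k^+\quad\text{in }\Omega .
\end{align}
As usual, $\lambda(\cdot)$ lists the eigenvalues of a symmetric matrix, $\sigma_j$ is the elementary symmetric polynomial of degree $j$ (with $\sigma_0=1$), and
\begin{align*}
\Gamma_k^+=\{\lambda:\sigma_1(\lambda)>0,\dots,\sigma_k(\lambda)>0\}.
\end{align*}
We use the same symbol for this cone in $\mathbb{R}^n$ and in $\mathbb{R}^{n-1}$, and take $\Gamma_0^+$ to be the whole space. A positive continuous function $w$ is a \emph{viscosity solution} to \eqref{eq} if the following hold for every $x\in\Omega$ and every $C^2$ function $\xi$ with $\xi(x)=w(x)$:
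\begin{enumerate}[(a)]
\item if $\xi\leq w$ near $x$, then $\lambda(-A_\xi(x))\in\Gamma_k^+$ and $\sigma_k(\lambda(-A_\xi(x)))\geq1$;
\item if $\xi\geq w$ near $x$, then $\lambda(-A_\xi(x))\notin\Gamma_k^+$ or $\sigma_k(\lambda(-A_\xi(x)))\leq1$.
\end{enumerate}
Taking $\xi=w$, we see that such a solution is classical on any open set where it is $C^2$.\medskip

Singular solutions arise in the $\sigma_k$-Loewner--Nirenberg problem, where \eqref{eq} is posed on a smooth bounded domain with $w=0$ on $\partial\Omega$. The case $k=1$ goes back to Loewner \& Nirenberg \cite{LN74}, and there the solution is smooth. For $k\geq2$, Gonz\'alez, Li \& Nguyen \cite{GLN18} obtained a unique viscosity solution, which is locally Lipschitz (see also \cite{LNW18}). Wu \& Zhou \cite{WZ26} recently proved that it is smooth if $\Omega$ is convex. By contrast, Li \& Nguyen \cite{LN21} found that on an annulus $\{a<|x|<b\}$ its radial derivative jumps at $|x|=\sqrt{ab}$, and Li, Nguyen \& Xiong \cite{LNX23} proved that it is never $C^1$ if $\partial\Omega$ is disconnected.\medskip

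Duncan \& Nguyen \cite{DN26} introduced the following class of singularities, which includes the one on the annulus.

\begin{defn}\label{def}
Let $B_\ep\Subset\Omega$ be a ball and $\Sigma$ a smooth hypersurface. A positive function $w\in C^0(\Omega)$ has $\Sigma$ as a \emph{hypersurface of singular points in $B_\ep$} if:
\begin{enumerate}
\item $B_\ep\setminus\Sigma$ consists of two disjoint non-empty connected open sets $B_\ep^+$ and $B_\ep^-$, the two sides of $\Sigma$;
\item $w$ is Lipschitz on $\overline{B_\ep}$, each restriction $w^\pm=w|_{B_\ep^\pm}$ lies in $C^1(\overline{B_\ep^\pm})\cap C^2_{\mathrm{loc}}(B_\ep^\pm)$, and $w$ is not $C^1$ on any open subset of $B_\ep$ that meets $\Sigma$;
\item the trace $w_0=w|_{\Sigma\cap B_\ep}$ is of class $C^2$.
\end{enumerate}
\end{defn}

Let $\nu$ be the unit normal to $\Sigma$ directed into $B_\ep^+$, and put
\begin{align*}
\alpha_\pm=\nabla_\nu w^\pm,\qquad J=\{x\in\Sigma\cap B_\ep:\alpha_+(x)\neq\alpha_-(x)\}.
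\end{align*}
The functions $\alpha_\pm$ are continuous. Since $w^+$ and $w^-$ have the same tangential derivatives on $\Sigma$, the last requirement in condition 2 says that the jump set $J$ is dense in $\Sigma\cap B_\ep$.

Write $g_\Sigma$, $\nabla_\Sigma$, $\II_\Sigma$ and $H_\Sigma=\operatorname{tr}_{g_\Sigma}\II_\Sigma$ for the metric, connection, second fundamental form and mean curvature of $\Sigma$ in Euclidean space, with the sign convention $\II_\Sigma(X,Y)=\langle\nabla_XY,\nu\rangle$. For a number or function $\alpha$, set
\begin{align}\label{T}
T_\alpha=-w_0\big(\nabla_\Sigma^2w_0-\alpha\II_\Sigma\big)+\frac12\big(|\nabla_\Sigma w_0|^2+\alpha^2\big)g_\Sigma .
\end{align}
Our purpose is to give a short proof of the main theorem of \cite{DN26}:

\begin{thm}[{\cite[Theorem 1.2]{DN26}}]\label{A}
Let $w$ be a viscosity solution to \eqref{eq} with a hypersurface $\Sigma$ of singular points in $B_\ep$. Then
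\begin{align}\label{main}
\lambda\big(g_\Sigma^{-1}T_{\alpha_\pm}\big)\in\partial\Gamma_{k-1}^+\quad\text{on }\Sigma\cap B_\ep .
\end{align}
\end{thm}

For $k=1$ we have $\partial\Gamma_0^+=\emptyset$, so the theorem says that no such hypersurface exists.\medskip

There are two things to prove: the eigenvalues in \eqref{main} lie outside the open cone, and they lie in its closure. The first is the easier one, and for it we use the test functions of \cite[Lemmas 2.1 and 2.5]{DN26}, merging those two lemmas into one argument. The second \cite[Lemma 2.6]{DN26} takes up most of the original proof. There, a barrier is fitted to a thin region on one side of $\Sigma$, with five parameters between them. The barrier is compared with $w$ on three boundary faces, and the errors in its full Schouten tensor are followed through three successive limits.

We need no barrier. The translates $w(\cdot+t\nu(x_0))$, $t\neq0$, are classical solutions in a neighbourhood of a piece of $\Sigma$ around $x_0$, so the tangential part of $-A$ for each of them lies in $\Gamma_{k-1}^+$. That part involves no second derivatives other than the intrinsic Hessian on $\Sigma$, and is monotone in this Hessian. The inclusion therefore survives the limit $t\to0^\pm$, although the convergence is only in $C^1$.

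\begin{rmk}
The tools are classical. The passage from $\Gamma_k^+$ to $\Gamma_{k-1}^+$ on a tangent hyperplane is familiar from boundary estimates for Hessian equations \cite{CNS85,Tru95}. The limit is taken by the usual minimum point argument for the stability of viscosity inequalities \cite[Section 6]{CIL92}. Restrictions of such inequalities to submanifolds are studied in general by Harvey \& Lawson \cite{HL14}, and a related inequality for $C^1$ functions with $\lambda(-A_w)\in\overline{\Gamma_2^+}$ appears in \cite[Section 3]{LNX23}. Our contribution is the observation that stability, applied on $\Sigma$ to translates of $w$, can replace the barrier. The only outside result our proof relies on is the ellipticity of $\sigma_k$ in $\Gamma_k^+$.
\end{rmk}

When $k=2$, the second main result of \cite{DN26} follows quickly. By the conformal transformation law, the mean curvature of $\Sigma$ for the metric $(w^\pm)^{-2}|dx|^2$ and the normal $\pm\nu$ is
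\begin{align}\label{H}
H^\pm=\pm\big(w_0H_\Sigma+(n-1)\alpha_\pm\big).
\end{align}

\begin{thm}[{cf.~\cite[Theorem 1.3]{DN26}}]\label{D}
In the setting of Theorem \ref{A}, let $k=2$. Then
\begin{align}\label{Hformula}
H^+=H^-=-\frac{n-1}{2}\,|\alpha_+-\alpha_-|\quad\text{on }\Sigma\cap B_\ep .
\end{align}
In particular, both mean curvatures are negative wherever the normal derivative jumps. Moreover, $\Sigma\cap B_\ep$ is stationary for the area functional of the Lipschitz metric $g$, in the sense that no compactly supported variation decreases its area to first order.
\end{thm}

\begin{rmk}
In \cite{DN26}, condition 2 of Definition \ref{def} is interpreted, and used, as giving a jump at every point of $\Sigma\cap B_\ep$. With that interpretation, Theorem \ref{D} gives $H^\pm<0$ everywhere, as stated there. Our proofs of Theorems \ref{A} and \ref{D} need only the density of $J$. We do not discuss the formal expansions in \cite[Section 3]{DN26}.
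\end{rmk}

The rest of the paper consists of Section \ref{s2}, in which both theorems are proved.

\section{Proof of Theorems \ref{A} and \ref{D}}\label{s2}

Section \ref{s21} records how symmetric matrices and the tensor $A_u$ restrict to a hyperplane. Theorem \ref{A} is proved in Section \ref{s22}, and Theorem \ref{D} is deduced from it in Section \ref{s23}.\medskip

Throughout, $w$ and $\Sigma$ are as in Theorem \ref{A}. For a symmetric bilinear form $M$ on a Euclidean space, we abbreviate $\sigma_j(\lambda(M))$ to $\sigma_j(M)$ and $\lambda(M)\in\Gamma_j^+$ to $M\in\Gamma_j^+$. To work at a given point of $\Sigma\cap B_\ep$, we move it to the origin and rotate so that $\nu(0)=e_n$. Near $0$, $\Sigma$ is then a graph $\{x_n=\phi(x')\}$, and the function
\begin{align*}
\rho(x)=x_n-\phi(x')
\end{align*}
satisfies $\pm\rho>0$ in $B_\ep^\pm$ and $\nabla\rho(0)=e_n$.

\subsection{Preliminaries on restriction to a hyperplane}\label{s21}

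The ellipticity of $\sigma_j$, $j\geq1$, is the following standard fact (see \cite{Gar59} and \cite[Section 1]{CNS85}):
\begin{align}\label{ell}
M\in\Gamma_j^+,\ \ P\geq0,\ \ P\neq0\quad\Longrightarrow\quad M+P\in\Gamma_j^+\ \text{ and }\ \sigma_j(M+P)>\sigma_j(M).
\end{align}
Since $\sigma_j(M)$ is the sum of the principal $j\times j$ minors of $M$ in any orthonormal basis, for a unit vector $e$ and $s\in\mathbb{R}$ we have
\begin{align}\label{minor}
\sigma_j(M+s\,e\otimes e)=\sigma_j(M)+s\,\sigma_{j-1}(M|_{e^\perp}).
\end{align}
Taking $P=e\otimes e$ in \eqref{ell} for each $j\leq k$ and comparing with \eqref{minor} gives
\begin{align}\label{res}
M\in\Gamma_k^+\quad\Longrightarrow\quad M|_{e^\perp}\in\Gamma_{k-1}^+ .
\end{align}
Finally, if $u$ is $C^2$ near a point of $\Sigma$, then the Gauss formula $\nabla^2u|_{T\Sigma}=\nabla_\Sigma^2u-(\nabla_\nu u)\II_\Sigma$ yields
\begin{align}\label{gauss}
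-A_u|_{T\Sigma}=-u\big(\nabla_\Sigma^2u-(\nabla_\nu u)\II_\Sigma\big)+\frac12\big(|\nabla_\Sigma u|^2+(\nabla_\nu u)^2\big)g_\Sigma .
\end{align}
This is \eqref{T} with $u|_\Sigma$ and $\nabla_\nu u$ in place of $w_0$ and $\alpha$.

\subsection{Proof of Theorem \ref{A}}\label{s22}

We begin by excluding the open cone, using the test functions from \cite{DN26}.

\begin{lem}\label{out}
At each point of $J$ we have $\alpha_+<\alpha_-$ and $T_{\alpha_\pm}\notin\Gamma_{k-1}^+$.
\end{lem}

\begin{proof}
Take the point to be the origin. For $\alpha,s\in\mathbb{R}$, consider the $C^2$ function
\begin{align*}
\xi_{\alpha,s}(x)=w(x',\phi(x'))+\alpha\rho(x)-\frac{s}{2w(0)}\rho(x)^2 .
\end{align*}
It agrees with $w$ on $\Sigma$, and the mean value theorem in $x_n$ gives
\begin{align}\label{touch}
w-\xi_{\alpha,s}=\big(\alpha_\pm(0)-\alpha+o(1)\big)\rho\quad\text{in }B_\ep^\pm,\text{ as }x\to0 .
\end{align}
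Also $-A_{\xi_{\alpha,s}}(0)=M+s\,e_n\otimes e_n$, where $M=-A_{\xi_{\alpha,0}}(0)$ restricts to $T_\alpha(0)$ on $e_n^\perp$ by \eqref{gauss}. Hence, by \eqref{minor},
\begin{align}\label{lin}
\sigma_j(-A_{\xi_{\alpha,s}}(0))=\sigma_j(M)+s\,\sigma_{j-1}(T_\alpha(0)),\qquad 1\leq j\leq k .
\end{align}

Fix $\alpha$ strictly between $\alpha_+(0)$ and $\alpha_-(0)$. If $\alpha_+(0)>\alpha_-(0)$, then \eqref{touch} shows that every $\xi_{\alpha,s}$ touches $w$ from below at $0$. By (a), $\sigma_1(M)+s>0$ for all $s\in\mathbb{R}$, which is absurd. So $\alpha_+(0)<\alpha_-(0)$, and every $\xi_{\alpha,s}$ touches $w$ from above at $0$. If $T_\alpha(0)$ belonged to $\Gamma_{k-1}^+$, all the quantities in \eqref{lin} would exceed $1$ for large $s$, contrary to (b). Thus $T_\alpha(0)\notin\Gamma_{k-1}^+$. As the cone is open, we may let $\alpha\to\alpha_\pm(0)$.
\end{proof}

We now come to the inclusion in the closed cone.

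\begin{lem}\label{in}
At each point of $\Sigma\cap B_\ep$ we have $T_{\alpha_\pm}\in\overline{\Gamma_{k-1}^+}$.
\end{lem}

\begin{proof}
Take the point to be the origin, and let $K$ be a small compact neighbourhood of $0$ in $\Sigma$. For small $t>0$ we have $K+te_n\subset B_\ep^+$, so $u_t(x)=w(x+te_n)$ is a classical solution to \eqref{eq} near $K$. Since $w^+\in C^1(\overline{B_\ep^+})$,
\begin{align}\label{conv}
u_t\to w_0\quad\text{and}\quad\nabla u_t\to\nabla w^+\quad\text{uniformly on $K$ as }t\to0 .
\end{align}
Let $x_t$ minimise $u_t-w_0+|x|^4$ over $K$. Comparison with the value at $0$ gives $|x_t|^4\leq2\max_K|u_t-w_0|\to0$. So for small $t$ the minimum is interior to $K$, and
\begin{align*}
\nabla_\Sigma^2u_t\geq\nabla_\Sigma^2w_0-\nabla_\Sigma^2|x|^4\geq\nabla_\Sigma^2w_0-o(1)g_\Sigma\quad\text{at }x_t .
\end{align*}
Inserting this and \eqref{conv} into \eqref{gauss}, and using $u_t>0$, we obtain
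\begin{align*}
-A_{u_t}|_{T\Sigma}\leq T_{\alpha_+}+o(1)g_\Sigma\quad\text{at }x_t .
\end{align*}
The left side is in $\Gamma_{k-1}^+$ by \eqref{res}, and hence so is the right side by \eqref{ell}. As $T_{\alpha_+}$ is continuous, letting $t\to0$ gives $T_{\alpha_+}(0)\in\overline{\Gamma_{k-1}^+}$. For $\alpha_-$, take $t<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemmas \ref{out} and \ref{in}, \eqref{main} holds on $J$. It extends to $\Sigma\cap B_\ep$ because $J$ is dense, $T_{\alpha_\pm}$ are continuous and $\partial\Gamma_{k-1}^+$ is closed.
\end{proof}

\begin{rmk}
The proof of Lemma \ref{in} uses the hypothesis $w\in C^2_{\mathrm{loc}}(B_\ep^\pm)$ from Definition \ref{def}. The barrier argument of \cite{DN26} does not, so we note that a standard singular penalisation also does without it. This variant is not needed for the theorems as stated.

Let $\xi=\xi_{\alpha,0}$ with $\alpha=\alpha_+(0)-1$. By \eqref{touch}, $w\geq\xi$ on $D=\{|x|\leq r,\ \rho>0\}$ for small $r$. For $t>0$, the function $w-\xi+|x|^4+t/\rho$ attains its minimum $m_t$ over $D$ at some $x_t$. Evaluating at $\sqrt t\,e_n$ shows that $|x_t|^4\leq m_t\to0$ as $t\to0$. Thus $\psi_t=\xi-|x|^4-t/\rho+m_t$ touches $w$ from below at the interior point $x_t$, and $-A_{\psi_t}(x_t)\in\Gamma_k^+$ by (a). From $\partial_n\psi_t(x_t)=\partial_nw(x_t)$ we get $t\rho(x_t)^{-2}\to1$, and so
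\begin{align*}
-A_{\psi_t}=-A_{\xi+\rho}+2t\rho^{-3}w\,\nabla\rho\otimes\nabla\rho+o(1)\quad\text{at }x_t .
\end{align*}
The middle term vanishes on $\nabla\rho(x_t)^\perp$. Applying \eqref{res} to this hyperplane and letting $t\to0$, we find that $-A_{\xi+\rho}(0)|_{e_n^\perp}=T_{\alpha_+}(0)$ lies in $\overline{\Gamma_{k-1}^+}$. The other side is symmetric.
\end{rmk}

\subsection{Proof of Theorem \ref{D}}\label{s23}

\begin{proof}[Proof of Theorem \ref{D}]
For $k=2$, Theorem \ref{A} says that $\alpha_+$ and $\alpha_-$ are roots of the quadratic
\begin{align*}
\alpha\mapsto\operatorname{tr}_{g_\Sigma}T_\alpha=\frac{n-1}{2}\alpha^2+w_0H_\Sigma\,\alpha+\frac{n-1}{2}|\nabla_\Sigma w_0|^2-w_0\Delta_\Sigma w_0 .
\end{align*}
On $J$ they are distinct, so $w_0H_\Sigma=-\frac{n-1}{2}(\alpha_++\alpha_-)$. Substituting this into \eqref{H} gives $H^\pm=-\frac{n-1}{2}(\alpha_--\alpha_+)$, and $\alpha_+<\alpha_-$ by Lemma \ref{out}. This proves \eqref{Hformula} on $J$, and hence everywhere by continuity.

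Now let $\Phi_t$ be a smooth variation, compactly supported in $B_\ep$, with initial velocity $X$. On $\Sigma$ write $X=X^{\mathrm{tan}}+f\nu$ and $f^\pm=\max\{\pm f,0\}$. At $t=0$, the right derivative of $w\circ\Phi_t$ on $\Sigma$ is $\langle\nabla_\Sigma w_0,X^{\mathrm{tan}}\rangle+\alpha_+f^+-\alpha_-f^-$, and the derivative of the Euclidean area element $dS$ is $(\operatorname{div}_\Sigma X^{\mathrm{tan}}-H_\Sigma f)\,dS$. Since $w$ is Lipschitz and positive, dominated convergence lets us differentiate the $g$-area $\int w^{1-n}dS$ under the integral sign. The tangential terms add up to $\operatorname{div}_\Sigma(w_0^{1-n}X^{\mathrm{tan}})$, which integrates to zero. What remains is
\begin{align*}
\frac{d}{dt}\Big|_{t=0^+}\operatorname{Area}_g\big(\Phi_t(\Sigma\cap B_\ep)\big)=-\int_{\Sigma\cap B_\ep}w_0^{-n}\big(H^+f^++H^-f^-\big)\,dS,
\end{align*}
which is non-negative by \eqref{Hformula}.
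\end{proof}

\end{document}
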